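\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sExt}{\mathcal{E}\!xt}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
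\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp flatness theorems for the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballico, Cid-Ruiz, and Singh proved that, for a smooth projective family in characteristic zero and a fixed twist $j$, a single localization of the base makes the cohomology of all thickenings $X_t$ flat. We allow arbitrary isolated singularities, and show that this conclusion is then equivalent to a local condition, satisfied by complete intersection, quotient, and toric singularities. One localization then serves for all twists $j\le t+c$. For smooth families of dimension $d$, no localization is needed when $j\le0$ or $t\ge j+d$. Over an arbitrary Noetherian domain the theorem holds after inverting $(t-1)!$, and for curves it holds without this. Counterexamples show that these results are sharp. In particular, the theorem fails for smooth families of every dimension $d\ge2$ in every positive characteristic.
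\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian ring, and let $X\subset\PP^n_A$ be a closed subscheme with ideal sheaf $\mathscr I$. The \emph{thickenings} of $X$ are the schemes $X_t=V(\mathscr I^t)$ for $t\ge1$. For a coherent sheaf $\cF$ on $\PP^n_A$, we write $\HH^i(X_t,\cF)$ for the cohomology of $\cF\otimes\cO_{X_t}$.

Suppose that $A$ is a domain. We call a collection of $A$-modules, or of sheaves on $\PP^n_A$, \emph{uniformly generically flat} if there is one nonzero $a\in A$ such that every member becomes flat over $A_a$ after inverting $a$. This paper studies when the modules $\HH^i(X_t,\cF)$, with $i$ and $t$ varying, have this property. The closest earlier results are as follows.

(a) Over a field of characteristic zero, $\HH^i(X_t,\cF)$ stabilizes as $t$ grows if $\cF$ is locally free near $X$ and $i<\dim X$. This is due to Hartshorne for smooth $X$ \cite[Theorem~8.1]{Ha}, and to Bhatt, Blickle, Lyubeznik, Singh, and Zhang for local complete intersections with isolated singularities \cite[Theorem~1.1]{BBLSZ}. The latter paper shows that stabilization fails for more general singularities. It also proves Kodaira vanishing for thickenings and, in a smaller range of cohomological degrees, obtains the stabilization bound $t\ge\dim X+j+2$ for $\cF=\cO(j)$.

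(b) Stabilization fails in positive characteristic \cite{BBLSZ}. Kenkel \cite{Ke} showed that the dimension of $\HH^2(X_t,\cO)$ is then unbounded for $X=\PP^1\times\PP^2\subset\PP^5$. Her lower bounds imply that uniform generic flatness fails for this threefold over $\ZZ$.

(c) Ballico, Cid-Ruiz, and Singh \cite{BCS} proved that the modules $\HH^i(X_t,\cO(j))$ are uniformly generically flat when $A$ contains $\QQ$, the scheme $X$ is smooth over $A$, and $j$ is fixed.

We examine each of the three hypotheses in (c). Our first theorem allows singularities and a varying twist. It does not require $X$ to be reduced, equidimensional, or Cohen--Macaulay.

\begin{headthm}\label{A}
Let $A$ be a Noetherian domain containing $\QQ$, with fraction field $K$. Let $X\subset\PP^n_A$ be a closed subscheme such that $X_K$ is smooth outside a finite set. The following are equivalent, where $i,b\ge0$ and $t\ge1$ vary.
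\begin{enumerate}[\quad\rm(a)]
\item For some $j$, the modules $\HH^i(X_t,\cO(j))$ are uniformly generically flat.
\item For each coherent sheaf $\cF$ that is locally free near $X$, the modules $\HH^i(X_t,\cF)$ are uniformly generically flat.
\item For each integer $c$, the collection of all $\HH^i(X_t,\cO(j))$ with $j\le t+c$ is uniformly generically flat.
\item The sheaves $\sExt^b(\cO_{X_t},\cO_{\PP^n_A})$ are uniformly generically flat.
\end{enumerate}
These conditions hold if each singular point of $X_{\bar K}$ is a local complete intersection or is constant.
\end{headthm}

Here a point $x\in X_{\bar K}$ is \emph{constant} if there are a subfield $k\subset A$, a scheme $Y$ of finite type over $\bar k\subset\bar K$, and a point $y\in Y(\bar k)$, such that $\widehat\cO_{X_{\bar K},x}\cong\widehat\cO_{Y_{\bar K},y}$ over $\bar K$. Quotient singularities, toric singularities, and seminormal curve singularities are constant, with $k=\QQ$.

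For smooth families, the base need not be shrunk at all in an explicit range, and it need not be reduced.

\begin{headthm}\label{B}
Let $A$ be a Noetherian $\QQ$-algebra, and let $X\subset\PP^n_A$ be closed and smooth of relative dimension $d$. If $j\le0$ or $t\ge j+d$, then each $\HH^i(X_t,\cO(j))$ is projective and commutes with arbitrary base change. For $i<d$ one has
\[
\HH^i(X_t,\cO(j))\ \cong\ A[x_0,\dots,x_n]_j\otimes_A\frac{\HH^i_{\rm dR}(X/A)}{F^{t-j}+\eta\,\HH^{i-2}_{\rm dR}(X/A)},
\]
where $F$ is the Hodge filtration and $\eta$ is the hyperplane class.
\end{headthm}

For all $j,d\ge1$, flatness can fail at $t=j+d-1$; see Proposition~\ref{sharpB}. Next we remove the hypothesis on the characteristic.

\begin{headthm}\label{C}
Let $A$ be any Noetherian domain, with fraction field $K$. Let $X\subset\PP^n_A$ be a closed subscheme such that $X_K$ is smooth outside a finite set. Assume that $X_K$ is a local complete intersection or, more generally, that condition {\rm(d)} of Theorem~\ref{A} holds. Let $\cF$ be coherent and locally free near $X$. Then there is a nonzero $a\in A$ such that
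\[
\HH^i(X_t,\cF)\otimes_AA_a\big[1/(t-1)!\big]
\]
is flat for all $i$ and $t$. If $\dim X_K\le1$, the factorial need not be inverted.
\end{headthm}

The restrictions that remain in these theorems are necessary.

\begin{headthm}\label{D}
There exist closed subschemes $X\subset\PP^n_A$ over Noetherian domains as follows.
\begin{enumerate}[\quad\rm(a)]
\item For each prime $p$ and each $d\ge2$: a smooth family of relative dimension $d$ over a curve over $\bar\FF_p$ such that, for every $j$, the modules $\HH^i(X_t,\cO(j))$ are not uniformly generically flat.
\item For each $d\ge2$: a smooth scheme of relative dimension $d$ over $\ZZ[1/2]$ such that $\HH^2(X_{p+1},\cO)$ has $p$-torsion for every odd prime $p$.
\item For each $d\ge1$: a flat family of $d$-dimensional local complete intersections over a complex curve, each singular exactly along an elliptic curve and normal if $d\ge3$, such that the modules $\HH^i(X_t,\cO)$ are not uniformly generically flat.
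\item A smooth family of complex curves such that, for every unbounded function $c\colon\mathbb N\to\mathbb N$, the modules $\HH^1(X_t,\cO(j))$ with $j\le t+c(t)$ are not uniformly generically flat.
\item A family in characteristic zero whose generic fiber is a union of nine concurrent lines in $\PP^3$, and for which the conditions of Theorem~\ref{A} fail.
\end{enumerate}
\end{headthm}

Thus, for smooth families, the theorem of \cite{BCS} is independent of the characteristic precisely in relative dimension at most one.

The proof in \cite{BCS} rests on the ampleness of the normal bundle, and for a general isolated singularity there is no such bundle. In Section~\ref{s2} we use instead the action of differential operators on the modules $\Ext^b(R/I^t,R)$, where $I$ defines $X$ in the polynomial ring $R$. This yields finite generation for the higher cohomology of the associated sheaves. Theorems~\ref{A} and~\ref{C} are deduced in Section~\ref{s3}.

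Theorem~\ref{B} is proved in Section~\ref{s4} by applying the filtered Poincar\'e lemma, familiar from crystalline cohomology \cite[\S6]{BO}, to the cone over $X$. Over a field, the relation between the formal completion along $X$ and de Rham cohomology goes back to Ogus \cite{Og}. For relations between Ext modules and Hodge filtrations, see Musta\c t\u a and Popa \cite{MP}.

Sections~\ref{s5} and~\ref{s6} contain the counterexamples. The idea of producing infinitely many bad fibers from torsion line bundles is taken from the nine-point example of \cite{BCS}, and Theorem~\ref{D}(e) is a direct consequence of that example.

\section{Differential operators and Ext modules}\label{s2}

Throughout the paper, $R=A[x_0,\dots,x_n]$, $P=\PP^n_A$, and $\omega=\cO_P(-n-1)$. We fix a homogeneous ideal $I\subset R$ defining $X$, and set
\[
\cE^b_t=\sExt^b(\cO_{X_t},\cO_P).
\]
In this section, $A$ is Noetherian and the non-smooth locus $Z$ of $X\to\Spec A$ is finite over $A$. Coherent sheaves supported on $Z$ then have no higher cohomology. The letter $\cV$ denotes a coherent sheaf on $P$ that is locally free near $X$, and $\xi=(\xi_0,\dots,\xi_n)$ is a tuple of indeterminates.

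\begin{lemma}\label{serre}
Let $\cQ_t$, for $t\ge0$, be coherent sheaves supported on $X$. Suppose that $\bigoplus_t\cQ_t(-t)$ is a graded $\cO_P[\xi]$-module generated by $\cQ_0$.
\begin{enumerate}[\quad\rm(a)]
\item For all $i$ and $m$, the $A[\xi]$-module $\bigoplus_t\HH^i(P,\cQ_t(m-t))$ is finitely generated.
\item There is an $m_0$ such that $\HH^i(P,\cQ_t\otimes\cV(-j))=0$ whenever $i\ge1$ and $t-j\ge m_0$.
\end{enumerate}
No hypothesis on $Z$ is needed here.
\end{lemma}

\begin{proof}
The direct sum is a coherent sheaf on $\PP^n_{A[\xi]}$, and the module in (a) is the cohomology of its $m$-th twist. Serre's theorems give (a), and give (b) for $\cV=\cO_P$. In general, resolve $\cV$ by finite sums of twists of $\cO_P$. The resolution is locally split near $X$, so it remains exact after tensoring with $\cQ_t$. Only its first $n$ terms matter for the vanishing.
\end{proof}

Let $D=\bigoplus_\alpha R\,\partial^{[\alpha]}$ be the graded ring of $A$-linear differential operators on $R$, where $\alpha!\,\partial^{[\alpha]}=\partial^\alpha$. Choose a resolution $R\to J^\bullet$ by injective objects in the category of graded left $D$-modules. Since $D$ is free as a right $R$-module, this is also an injective resolution in the category of graded $R$-modules. Hence the complex
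\[
J^\bullet_t=(0:_{J^\bullet}I^t)
\]
computes $\Ext_R^\bullet(R/I^t,R)$. An operator $\delta$ of order at most $s$ satisfies $I^{t+s}\delta\subset DI^t$, so it maps $J_t^\bullet$ into $J^\bullet_{t+s}$. Thus $\bigoplus_tJ_t^\bullet$ is a complex of $A[z,\xi]$-modules, where
\[
z\colon J_t^\bullet\to J_{t+1}^\bullet\ \text{ is the inclusion},\qquad \xi_l\colon J_t^\bullet\to J_{t+1}^\bullet\ \text{ is }\partial/\partial x_l.
\]
The action extends to localizations at monomials, and hence to \v Cech complexes for the standard cover of $P$.

Fix $b$, and let $G_t$ be the image of $\Ext^b_R(R/I^t,R)$ in $\HH^b_I(R)$. It contains the finitely generated graded $R$-submodules
\[
G'_t=\sum_{|\alpha|<t}\partial^\alpha G_1\ \subset\ G''_t=\sum_{|\alpha|<t}\partial^{[\alpha]}G_1,
\]
and these two agree after inverting $(t-1)!$. Write $\cG'_t\subset\cG_t''\subset\cG_t$ for the associated sheaves.

\begin{lemma}\label{compare}
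For $i\ge1$, the map $\HH^i(P,\cE^b_t\otimes\cV)\to\HH^i(P,\cG_t\otimes\cV)$ is bijective, and the map $\HH^i(P,\cG''_t\otimes\cV)\to\HH^i(P,\cG_t\otimes\cV)$ is surjective.
\end{lemma}

\begin{proof}
It suffices to show that the kernel of $\cE^b_t\to\cG_t$ and the quotient $\cG_t/\cG_t''$ are supported on $Z$. Near a point of the punctured cone over $X\setminus Z$, there are \'etale coordinates over $A$ in which $I=(y_1,\dots,y_h)$. All the modules vanish there unless $b=h$. If $b=h$, then $\Ext^h(R/I^t,R)$ maps isomorphically onto the submodule of $\HH^h_I(R)$ generated by the classes
\[
\big[y_1^{-\alpha_1-1}\cdots y_h^{-\alpha_h-1}\big]=\pm\,\partial_y^{[\alpha]}\big[y_1^{-1}\cdots y_h^{-1}\big],\qquad|\alpha|<t.
\]
These lie in the localization of $G''_t$, since $G''_t$ is obtained by applying all operators of order less than $t$ to $G_1$.
\end{proof}

Set $\nu_t=1$ if all fibers of $X$ have dimension at most one, and $\nu_t=(t-1)!$ otherwise. Call a graded $A[z]$-module $M=\bigoplus_{t\ge1}M_t$ \emph{almost finite} if it has a finitely generated graded submodule $M'$ with $(M/M')_t[1/\nu_t]=0$ for all $t$. This class is closed under graded submodules, quotients, and extensions. If $\QQ\subset A$, it is the class of finitely generated graded modules.

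\begin{proposition}\label{finite}
Let $i\ge1$ and $b\ge0$.
\begin{enumerate}[\quad\rm(a)]
\item The $A[z]$-module $\bigoplus_t\HH^i(P,\cE^b_t\otimes\cV)$ is almost finite.
\item If $\QQ\subset A$, then for each $c$ the $A[z,\xi]$-module
\[
\bigoplus_{t\ge1,\ j\le t+c}\HH^i\big(P,\cE^b_t\otimes\omega(-j)\big)
\]
is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators $\partial/\partial x_l$ act $R$-linearly on $\bigoplus_{t\ge0}G'_{t+1}/G'_t$, where $G'_0=0$. Hence Lemma~\ref{serre} applies to $\cQ_t=\cG'_{t+1}/\cG'_t$.

(a) By Lemma~\ref{serre}(b), the map $\HH^i(\cG'_t\otimes\cV)\to\HH^i(\cG'_{t+1}\otimes\cV)$ is onto for $t\gg0$. So $\bigoplus_t\HH^i(\cG'_t\otimes\cV)$ is finitely generated over $A[z]$. By Lemma~\ref{compare}, this settles the case $\nu_t=(t-1)!$.

Suppose that the fibers have dimension at most one. On coherent sheaves supported on $X$, the functor $\HH^1$ is then right exact, and $\HH^i=0$ for $i\ge2$. The sheaf $\cG''_{t+1}/\cG_t''$ is a quotient of a sum of copies of $\cG_1(t)$, so its tensor product with $\cV$ has no higher cohomology for $t\gg0$. Thus $\bigoplus_t\HH^i(\cG''_t\otimes\cV)$ is finitely generated, and Lemma~\ref{compare} applies again.

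(b) Consider the $A[\xi]$-modules
\[
M_m=\bigoplus_{t\ge0}\HH^i\big(P,\cG'_t\otimes\omega(m-t)\big).
\]
By Lemma~\ref{compare}, it suffices to show that $\bigoplus_{m\ge-c}M_m$ is finitely generated over $A[z,\xi]$. By Lemma~\ref{serre}, the map $z\colon M_m\to M_{m+1}$ has finitely generated kernel for every $m$, and is surjective for $m\gg0$. By descending induction, it is therefore enough to show that $M_{m+1}$ is finitely generated over $A[\xi]$ for $m\gg0$.

On $\HH^b_I(R)$ and its localizations at monomials, $\sum_lx_l\partial_l$ multiplies a homogeneous element by its degree. Hence $\sum_l\partial_lx_l$ acts as $-j$ in degree $-j-n-1$. For $u\in\HH^i(\cG'_t\otimes\omega(-j))\subset M_m$, where $j=t-m$, this gives
\[
-j\,zu=\sum_l\xi_l\,(x_lu),\qquad\text{with }x_lu\in M_{m+1}.
\]
Since $zM_m=M_{m+1}$, every component of $M_{m+1}$ with $j\ne0$ lies in $(\xi)M_{m+1}$. By the graded Nakayama lemma, $M_{m+1}$ is generated by its single component with $j=0$, which is a finitely generated $A$-module.
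\end{proof}

\section{Generic flatness for isolated singularities}\label{s3}

We use the following standard facts.

\begin{enumerate}[\quad(F1)]
\item A finitely generated module over a finitely generated algebra over a Noetherian domain $A$ becomes free after inverting a nonzero element of $A$ \cite[Theorem~24.1]{Ma}. Applying this to $\operatorname{gr}_I(R)$, we may always assume that all $X_t$ are flat over $A$.
\item If a perfect complex over a Noetherian ring has flat cohomology modules, then it is the direct sum of these projective modules, suitably shifted. Its dual has the same property, its cohomology commutes with base change, and the cohomology of its fibers has locally constant dimension.
\item Let $X_t$ be flat and let $\cF$ be locally free near $X$. By Grothendieck duality, the dual of the perfect complex $R\Gamma(X_t,\cF)$ is $R\mathrm{Hom}_P(\cO_{X_t}\otimes\cF,\omega)[n]$. So all $\HH^i(X_t,\cF)$ are flat if and only if all $\Ext_P^b(\cO_{X_t}\otimes\cF,\omega)$ are flat.
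\item If a quasi-coherent sheaf on $P$ and its higher cohomology modules are $A$-flat, then so is its module of global sections. This follows by descending induction along the \v Cech complex.
\end{enumerate}

For the implication (a)$\Rightarrow$(d) of Theorem~\ref{A}, we also need a theorem of Cid-Ruiz and Smirnov.

\begin{theorem}[{\cite[Theorem~B]{CRS}}]\label{crs}
If $A$ is a Noetherian domain containing $\QQ$, then there is a nonzero $a\in A$ such that $\HH^b_I(R)\otimes_AA_a$ is free over $A_a$ for all $b$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{C}]
After inverting an element of $A$, all $X_t$ are flat, $Z$ is finite over $A$, and the fibers of $X$ have dimension at most $\dim X_K$.

\smallskip\noindent
{\sc Step 1:} \emph{Compare local and global Ext.} Set $\cV=\mathcal Hom(\cF,\omega)$ and $T^b_t=\Ext^b_P(\cO_{X_t}\otimes\cF,\omega)$. The \v Cech double complex of $\widetilde{J^\bullet_t}\otimes\cV$ gives a spectral sequence
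\[
E_2^{i,b}=\HH^i(P,\cE^b_t\otimes\cV)\ \Longrightarrow\ T_t^{i+b}.
\]
Its sum over $t$ is a spectral sequence of graded $A[z]$-modules. The edge maps give exact sequences
\begin{equation}\label{edge}
0\to U^b_t\to T^b_t\to\HH^0(P,\cE^b_t\otimes\cV)\to W^b_t\to0.
\end{equation}
The modules $\bigoplus_tU^b_t$ and $\bigoplus_tW^b_t$ have finite filtrations by subquotients of the summed $E_2$-terms with $i\ge1$. They are therefore almost finite by Proposition~\ref{finite}(a). By (F1), there is a nonzero $a\in A$ such that
\begin{equation}\label{errors}
U^b_t,\quad W^b_t,\quad\text{and}\quad\HH^i(P,\cE^b_t\otimes\cV)\ \ (i\ge1)\quad\text{become flat over }A_a[1/\nu_t],
\end{equation}
for all $b$ and $t$.

If $\QQ\subset A$, we may instead take $\cF=\cO(j)$ and sum over all pairs $(t,j)$ with $j\le t+c$. This gives a spectral sequence of bigraded $A[z,\xi]$-modules. By Proposition~\ref{finite}(b), a single $a$ yields \eqref{errors} for all these pairs.

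\smallskip\noindent
{\sc Step 2:} \emph{The local condition is sufficient.} Assume (d), and enlarge $a$ so that all $\cE^b_t$ become flat over $A_a$. Work over $A_a[1/\nu_t]$. By \eqref{errors} and (F4), the module $\HH^0(P,\cE^b_t\otimes\cV)$ is flat. The kernel of its surjection onto $W^b_t$ is then flat, and so $T^b_t$ is flat by \eqref{edge}. By (F3), this proves Theorem~\ref{C} under hypothesis (d), and shows that (d) implies (b) and (c) in Theorem~\ref{A}. Each of (b) and (c) implies (a).

\smallskip\noindent
{\sc Step 3:} \emph{The local condition is necessary.} Suppose that $\QQ\subset A$ and that (a) holds for $\cF=\cO(j)$. After localizing, the modules $T^b_t$, those in \eqref{errors}, and the modules $\HH^b_I(R)$ are all flat. Pass to the direct limit over $t$ in \eqref{edge}, and denote limits by the index $\infty$. The sheaf $\cE^b_\infty$ is associated with $\HH^b_I(R)$, so it is flat. As in Step~2, the module $T^b_\infty/U^b_\infty$ is flat. Hence $U^b_\infty$ is a pure submodule of $T^b_\infty$.

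Since $\bigoplus_tU^b_t$ is finitely generated over $A[z]$, there is a $t_0$ such that $U^b_t\to U^b_\infty$ is bijective for all $b$ and all $t\ge t_0$. For such $t$, the inclusion $U^b_t\subset T^b_t$ is pure, because its composite with $T^b_t\to T^b_\infty$ is pure. Therefore $T^b_t/U^b_t$ is flat. By \eqref{edge}, so is $\HH^0(P,\cE^b_t\otimes\cV)$.

Thus, for $t\ge t_0$, all cohomology modules of $\cE=\cE^b_t\otimes\cV$ are flat. For each finitely generated $A$-module $N$, it follows that
\[
R\Gamma(P,\cE)\otimes^L_AN\ \cong\ R\Gamma(P,\cE\otimes_A^LN)
\]
has no cohomology in degree $-1$. The sheaf $\cE$ is flat outside $Z$, so the sheaves $\mathcal Tor^A_k(\cE,N)$ with $k\ge1$ are supported on $Z$ and have no higher cohomology. The cohomology in degree $-1$ is therefore $\HH^0(P,\mathcal Tor_1^A(\cE,N))$. Since $Z$ is affine, we obtain $\mathcal Tor_1^A(\cE,N)=0$. Hence $\cE^b_t$ is flat for $t\ge t_0$. By (F1), one more localization handles the finitely many remaining sheaves.

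\smallskip\noindent
{\sc Step 4:} \emph{Verify the local condition.} On an open set where $X$ is flat and is cut out by a regular sequence, each $\cE^b_t$ is an iterated extension of locally free $\cO_X$-modules, hence is flat. If $X_K$ is a local complete intersection, such open sets cover $X$ after localizing $A$. This completes the proof of Theorem~\ref{C}.

Now let $x\in X_{\bar K}$ be a constant singularity, with model $(Y,y)$. Its embedding dimension is at most $n$. So, after shrinking, $Y$ is closed in a smooth $n$-dimensional $\bar k$-scheme $W$. The pairs $(P_{\bar K},X_{\bar K})$ at $x$ and $(W_{\bar K},Y_{\bar K})$ at $y$ are formally isomorphic. By Artin approximation \cite{Ar}, they have a common \'etale neighborhood.

Spread out these neighborhoods, and the regular sequences at the other points, over a finitely generated $A$-subalgebra $A'\subset\bar K$, so that they cover $X_{A'}$. We may assume that $A'$ contains, for each model, a finite extension $k'$ of $k$ over which it is defined. On the corresponding neighborhood, $\cE^b_t\otimes_AA'$ is an \'etale pullback of $\sExt^b(\cO_{Y_t},\cO_W)\otimes_{k'}A'$, which is $A'$-flat. Hence all $\cE^b_t\otimes_AA'$ are $A'$-flat. By (F1), some $A'_a$ is faithfully flat over $A_a$, and (d) follows.
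\end{proof}

\section{Flatness without localization in the smooth setting}\label{s4}

Let $A$ and $X$ be as in Theorem~\ref{B}. All $X_t$ are flat over $A$. The theorem is immediate for $d=0$, so we assume $d\ge1$. All differential forms are relative to $A$, and $\sigma$ denotes the stupid truncation.

Let $\pi\colon C\to X$ be the punctured affine cone, and let $\Theta^\bullet_w$ be the part of $\pi_*\Omega^\bullet_C$ of weight $w$. Contraction $\iota$ with the Euler field gives exact sequences
\begin{equation}\label{atiyah}
0\to\Omega_X^k(w)\to\Theta^k_w\xrightarrow{\ \iota\ }\Omega_X^{k-1}(w)\to0.
\end{equation}
We have $\mathrm d\iota+\iota\mathrm d=w$ on $\Theta^\bullet_w$. For $w\ne0$, the complex $\Theta^\bullet_w$ is therefore exact, and $\Theta^k_w=\ker\iota\oplus\mathrm d\Theta_w^{k-1}$. Hence
\begin{equation}\label{nonzero}
\sigma_{\le k}\Theta^\bullet_w\ \simeq\ \Omega^k_X(w)[-k]\qquad\text{for }w\ne0.
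\end{equation}

\begin{lemma}\label{weightzero}
For each $m\ge0$, the modules $\HH^i(X,\sigma_{<m}\Theta^\bullet_0)$ are finitely generated and projective. For $i\le d$, the $i$-th one is $\HH^i_{\rm dR}/(F^m+\eta\HH^{i-2}_{\rm dR})$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme~5.5]{De}, the Hodge cohomology of $X/A$ is projective and commutes with base change, and the Hodge spectral sequence degenerates. The sequences \eqref{atiyah} exhibit $\sigma_{<m}\Theta_0^\bullet$ as an extension of $(\sigma_{<m-1}\Omega_X^\bullet)[-1]$ by $\sigma_{<m}\Omega^\bullet_X$. The forms $\mathrm dx_l/x_l$ give local splittings, so up to sign the connecting maps are
\[
\eta\colon\HH^{i-2}_{\rm dR}/F^{m-1}\to\HH^i_{\rm dR}/F^m.
\]
Apply hard Lefschetz to the graded pieces on each fiber. It shows that this map is fiberwise injective for $i\le d+1$ and fiberwise surjective for $i\ge d+1$. The map is thus split injective or split surjective, respectively, and the lemma follows.
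\end{proof}

\begin{lemma}\label{poincare}
The sheaf $\cO_{X_t}(j)$ has an $A$-linear resolution $\cK(t)$, with an increasing filtration by subcomplexes $\cK_{\le s}(t)$ whose graded pieces are
\[
R_s\otimes_A\sigma_{<t-s}\Theta^\bullet_{j-s},\qquad0\le s<t.
\]
These data are compatible with base change and with the maps $\cO_{X_{t+1}}\to\cO_{X_t}$.
\end{lemma}

\begin{proof}
Take indeterminates $u_0,\dots,u_n$ of weight one, and consider the complex
\[
0\to\cO_{C_t}\to\cO_C[u]/(u)^t\to\Omega^1_C[u]/(u)^{t-1}\to\Omega^2_C[u]/(u)^{t-2}\to\cdots.
\]
The first map is $f\mapsto f(x+u)$, and the others are $\mathrm d-\sum_l\mathrm dx_l\wedge\partial/\partial u_l$. This is the augmented relative de Rham complex of $C\times\mathbb A^{n+1}\to\mathbb A^{n+1}$, taken modulo powers of the ideal $(u)$ of the graph of $C\to\mathbb A^{n+1}$.

To see that it is exact, choose local \'etale coordinates $(v,y)$ on $\mathbb A^{n+1}$ with $C=V(y)$. The graph is then defined by $y$ and $\tau=v\otimes1-1\otimes v$. The complex without its augmentation becomes
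\[
\bigoplus_{e=0}^{t-1}\ \cO_{\mathbb A^{n+1}}/(y)^{t-e}\otimes_\QQ\big(\Omega^\bullet_{\QQ[\tau]}\big)_e,
\]
where $\tau$ and $\mathrm d\tau$ have degree one. The summands with $e>0$ are exact, and the summand with $e=0$ is $\cO_{C_t}$.

Now push forward along the affine map $\pi$, take the part of weight $j$, and filter by the degree in $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
All terms of the complexes above are $A$-flat coherent sheaves, so applying $R\Gamma$ commutes with derived base change. Set
\[
\Lambda_t=R\Gamma\big(\cK_{\le j}(t)/\cK_{\le j-1}(t)\big)=R_j\otimes_AR\Gamma(\sigma_{<t-j}\Theta^\bullet_0).
\]
By \eqref{nonzero}, the graded piece with index $s\ne j$ is $R_s\otimes\Omega_X^k(j-s)[-k]$, where $k=t-1-s$.

If $s>j$, this piece has no cohomology below degree $d$ on any fiber, by Kodaira--Akizuki--Nakano vanishing. If $s<j$, then $j\ge1$ and $k\ge t-j\ge d$, so the same conclusion holds trivially. Hence, on every fiber and for $i<d$, the first of the maps
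\begin{equation}\label{twomaps}
\HH^i(X_t,\cO(j))\ \longleftarrow\ \HH^i(\cK_{\le j}(t))\ \longrightarrow\ \HH^i(\Lambda_t)
\end{equation}
is bijective and the second is injective.

Put $t'=t$ if $j\le0$, and $t'=t+1$ if $j\ge1$. The complex $\cK_{\le j-1}(t')$ is exact, since its pieces involve only $\Omega^k_X$ with $k>d$. We thus obtain morphisms
\[
\Lambda_{t'}\simeq R\Gamma(\cK_{\le j}(t'))\to R\Gamma(\cK_{\le j}(t))\to R\Gamma(X_t,\cO(j)).
\]
By Lemma~\ref{weightzero}, the map $\HH^i(\Lambda_{t'})\to\HH^i(\Lambda_t)$ is bijective for $i<d$ on every fiber. Indeed, when $j\ge1$ we have $F^{t-j}\HH^i_{\rm dR}=0$. Together with \eqref{twomaps}, this shows that
\[
\tau_{<d}\Lambda_{t'}\to R\Gamma(X_t,\cO(j))
\]
is an isomorphism on the cohomology of each fiber in degrees less than $d$. Here $\tau_{<d}$ is the canonical truncation, so the source is a sum of projective modules placed in degrees less than $d$.

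The cone of this morphism is a perfect complex whose fibers have cohomology only in degree $d$. It is therefore a projective module placed in degree $d$. The long exact sequence identifies this module with $\HH^d(X_t,\cO(j))$, and gives $\HH^i(X_t,\cO(j))\cong\HH^i(\Lambda_{t'})\cong\HH^i(\Lambda_t)$ for $i<d$. The theorem follows from Lemma~\ref{weightzero} and (F2).
\end{proof}

The next observation is valid for any $A$ and $X$.

\begin{lemma}\label{hyperplane}
Let $X'\subset\PP^{n+1}_A$ be the scheme $X$, placed in a coordinate hyperplane. Then
\[
\HH^i(X'_t,\cO(j))\ \cong\ \bigoplus_{k=0}^{t-1}\HH^i(X_{t-k},\cO(j-k)).
\]
\end{lemma}

\begin{proof}
We have $R[w]/(I,w)^t=\bigoplus_{k=0}^{t-1}(R/I^{t-k})\,w^k$, and the open sets $x_l\ne0$ cover $X'$.
\end{proof}

\begin{proposition}\label{sharpB}
For each $d\ge1$, there is a smooth family of relative dimension $d$ over a discrete valuation ring containing $\CC$ such that, for each $j\ge1$, some $\HH^i(X_{j+d-1},\cO(j))$ is not flat.
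\end{proposition}

\begin{proof}
By Lemma~\ref{hyperplane}, it suffices to treat $j=1$ and $t=d$. Work first over a field. The first map in \eqref{twomaps} is still bijective for $i<d$. The second is surjective for $i<d$, by comparison with $\cK_{\le1}(t')$ for $t'\gg0$ and Lemma~\ref{weightzero}. Since $\cK_{\le0}(d)\simeq\Omega_X^{d-1}(1)[1-d]$, we get
\[
h^{d-1}(X_d,\cO(1))=h^0(X,\Omega_X^{d-1}(1))+h^{d-1}(\Lambda_d).
\]
The last term is constant in families. By (F2), it suffices to make $h^0(\Omega^{d-1}_X(1))$ jump.

Let $Y$ be a non-hyperelliptic curve of genus five. A general hyperplane $V\subset\HH^0(\omega_Y)$ embeds $Y$ in $\PP^3$, and is the annihilator of some nonzero $v\in\HH^1(\cO_Y)$. Let $A$ be the local ring at $\omega_Y$ of a smooth curve in $\Pic^8(Y)$ with tangent vector $v$, and let $\cL$ be the universal line bundle on $Y_A$. Then $\HH^0(\cL)$ is free of rank four. Its reduction is a subspace of $\HH^0(\omega_Y)$ annihilated by $v$, hence equals $V$. So $\cL$ embeds $Y_A$ in $\PP^3_A$, while $h^0(\cL)$ jumps from four to five on the closed fiber.

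Take $X=Y_A\times T$ in the Segre embedding, where $T$ is an embedded abelian variety of dimension $d-1$. On each fiber,
\[
h^0(\Omega_X^{d-1}(1))=\big(h^0(\cL)+(d-1)\,h^0(\omega_Y\otimes\cL)\big)\,h^0(\cO_T(1)),
\]
and this number jumps.
\end{proof}

\section{Counterexamples in characteristic zero}\label{s5}

\begin{proof}[Proof of Theorem~\ref{D}{\rm(c)}]
Let $E$ be a complex elliptic curve, let $\Spec A\subset\Pic^0(E)$ be a nonempty affine open set, and let $\cL$ be a Poincar\'e bundle on $E_A$. Let $W\to E_A$ be the projective closure of the total space of $\cL^{\oplus d}$, with zero section $Z$ and $\cL$-valued fiber coordinates $y_1,\dots,y_d$. Embed $W$ in some $P=\PP^n_A$, and let
\[
X=\{y_1^2+\dots+y_d^2=0\}\subset W
\]
be the corresponding bundle of projective quadric cones. It is a flat family of $d$-dimensional local complete intersections with singular locus $Z\cong E_A$. Its fibers are normal if $d\ge3$.

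Set $\cE_t=\cE_t^{n-d}\otimes\omega$, and let $\cN$ be the normal bundle of $X$ in $P$. Then
\[
\cE_{t+1}/\cE_t\cong\omega_X\otimes\Sym^t\cN,\qquad\omega_X|_Z\cong\cL^{2-d}.
\]
Let $\cN'\subset\cN$ be the image of the tangent bundle of $P$. It is a quotient of $\cO_X(1)^{n+1}$, and the Jacobian ideal of the quadric gives $\cN/\cN'\cong\cO_W(X)|_Z\cong\cL^2$.

Filter $\omega_X\otimes\Sym^t\cN$ by the images of $\omega_X\otimes\Sym^s\cN'\otimes\Sym^{t-s}\cN$ for $0\le s\le t$; a similar filtration is used in \cite[\S2]{BBLSZ}. The piece with $s=t$ has no higher cohomology for $t\gg0$, by Lemma~\ref{serre}. A graded piece with $0<s<t$ is a quotient of a sum of line bundles on $Z$ of positive degree on the fibers, so it has no higher cohomology either. The graded piece with $s=0$ is $\cL^{2t+2-d}$. For $t\gg0$, we thus have exact sequences
\[
\HH^1(\cE_t)\to\HH^1(\cE_{t+1})\to\HH^1(E_A,\cL^{2t+2-d})\to\HH^2(\cE_t)\to\HH^2(\cE_{t+1})\to0.
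\]
The surjections on $\HH^2$ are eventually bijective, since $A$ is Noetherian. Set $M_t=\HH^1(\cE_t)=\Ext_P^{n-d+1}(\cO_{X_t},\omega)$. For $t\gg0$, the cokernel of $M_t\to M_{t+1}$ is then supported exactly at the $(2t+2-d)$-torsion points in $\Spec A$. In particular, the ranks of the $M_t$ are eventually nonincreasing, hence eventually constant.

The limit $M_\infty=\HH^{n-d+1}_X(P,\omega)$ therefore has finite rank. The natural map $\HH_I^{n-d+1}(R)_{-n-1}\to M_\infty$ has finitely generated kernel and cokernel, since these are subquotients of graded components of $\HH^\bullet_{(x_0,\dots,x_n)}(R)$. A projective module of finite rank over a domain is finitely generated. So, by Theorem~\ref{crs}, the module $M_\infty$ is finitely generated after localizing $A$.

Suppose that the $\HH^i(X_t,\cO)$ were uniformly generically flat. By (F3), after a further localization all $M_t$ would be torsion-free. The maps $M_t\to M_{t+1}$ would then be injective for $t\gg0$. The resulting ascending chain in $M_\infty$ would stabilize. This is impossible, since a nonempty open subset of $\Pic^0(E)$ contains $m$-torsion points for every large $m$.
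\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}{\rm(d)}]
Let $S\subset\PP^n_\CC$ be an abelian surface with normal bundle $\cN_S$. Choose $\lambda\ge2$ such that $\cN_S^\vee(\lambda)$ is ample, and choose a smooth curve in $|\cO_S(\lambda)|$. Let $X$ be the family of its translates, parametrized by a nonempty affine open set $\Spec A\subset S$. The fiber $Y$ over a closed point $s$ satisfies $\cO_S(Y)=L_s(\lambda)$, where $s\mapsto L_s$ is an isogeny $S\to\Pic^0(S)$. Writing $L=L_s$, we claim that
\begin{equation}\label{torsion}
\HH^1(Y_t,\cO(\lambda t))\ne0\quad\Longleftrightarrow\quad L^t\cong\cO_S.
\end{equation}

Suppose that $L^t\cong\cO_S$. The sequence $0\to L^{-t}\to\cO_S(\lambda t)\to\cO_{tY}(\lambda t)\to0$ gives
\[
\HH^1(\cO_{tY}(\lambda t))\cong\HH^2(S,\cO_S)\neq0.
\]
This group is a quotient of $\HH^1(Y_t,\cO(\lambda t))$, because the divisor $tY$ is a closed subscheme of the curve $Y_t$.

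Conversely, $\omega_Y=L(\lambda)|_Y$, and the conormal bundle of $Y$ in $\PP^n$ is an extension of $\cO_Y(-Y)$ by $\cN_S^\vee|_Y$. So $\cO_{Y_t}(\lambda t)$ has a filtration with graded pieces
\[
\omega_Y\otimes\Sym^k\big(\cN_S^\vee(\lambda)\big)\otimes\cO\big((t-1-k-l)\lambda\big)\otimes L^{-l-1},\qquad k,l\ge0,\quad k+l<t.
\]
Unless $(k,l)=(0,t-1)$, this is $\omega_Y$ tensored with an ample bundle, so its $\HH^1$ vanishes. The remaining $\HH^1$ is dual to $\HH^0(Y,L^t)$. This equals $\HH^0(S,L^t)$, since $L^t(-Y)$ has no $\HH^0$ or $\HH^1$. This proves \eqref{torsion}.

Top cohomology commutes with base change. Hence each $\HH^1(X_t,\cO(\lambda t))$ has finite support, and the union of these supports is dense in $\Spec A$. These modules are thus not uniformly generically flat.

Now pass to $X'$ as in Lemma~\ref{hyperplane}. Given $t_1$, choose $t\ge t_1$ with $c(t)\ge(\lambda-1)t_1$, and set $j=t+(\lambda-1)t_1$. Then $j\le t+c(t)$, and $\HH^1(X_{t_1},\cO(\lambda t_1))$ is a direct summand of $\HH^1(X'_t,\cO(j))$. So $X'$ has the required property.
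\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}{\rm(e)}]
Let $I\subset R=A[x_0,x_1,x_2]$ be the ideal of nine generic points of the plane, where $A$ is the polynomial ring over $\CC$ in their coordinates. Put $\mathfrak m=(x_0,x_1,x_2)$. By \cite[Theorem~5.1]{BCS}, the modules $\HH^2_{\mathfrak m}(I^t)\cong\HH^1_{\mathfrak m}(R/I^t)$ are not uniformly generically flat. By relative local duality \cite[Proposition~3.1]{BCS}, neither are the modules $\Ext^b_R(R/I^t,R)$.

Let $X\subset\PP^3_A$ be the cone defined by $I$. On the affine chart containing the vertex, these Ext modules are the sections of $\cE^b_t$. So condition (d) of Theorem~\ref{A} fails.
\end{proof}

\section{Counterexamples in positive and mixed characteristic}\label{s6}

Let $Y\subset\PP^n$ be a smooth variety over a field of characteristic $p>0$, with normal bundle $\cN$. For $q=p^e$ with $e\ge0$, write $\cG^{(q)}$ for the pullback of a bundle $\cG$ under the $e$-th power of the absolute Frobenius. The conormal sequence of the cone over $Y$ gives exact sequences
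\[
0\to\cN^\vee\to\cO_Y(-1)^{n+1}\to\cP\to0,\qquad0\to\Omega^1_Y\to\cP\to\cO_Y\to0.
\]

The total space of $\cO_Y(1)^{n+1}$ is a torsor over that of $\cN$, under the vector group $\cP^\vee$. By faithfully flat descent, $\Sym^t\cN^\vee$ is resolved by the complex whose $s$-th term is $\Sym^t(\cO_Y(-1)^{n+1}\oplus\cP^{\oplus s})$. Viewing sections as polynomial functions, its differential is
\begin{multline*}
(\delta f)(x;y_1,\dots,y_{s+1})=f(x+y_1;y_2,\dots,y_{s+1})\\
+\sum_{l=1}^s(-1)^lf(x;y_1,\dots,y_l+y_{l+1},\dots,y_{s+1})+(-1)^{s+1}f(x;y_1,\dots,y_s).
\end{multline*}
The terms of total degree at least $w$ in the $y_l$ form a subcomplex. The graded pieces of this filtration are
\begin{equation}\label{cobar}
\Sym^{t-w}\big(\cO_Y(-1)^{n+1}\big)\otimes\cB^\bullet_w,\qquad\cB^s_w=\Sym^w(\cP^{\oplus s}),\qquad0\le w\le t,
\end{equation}
and the piece with $w=t$ is a subcomplex. We have $\cB_0^\bullet\simeq\cO_Y$. For $w>0$, we have $\cB^0_w=0$, and the kernel of $\cB_w^1\to\cB_w^2$ consists of the additive polynomials of degree $w$. This kernel is $\cP^{(w)}$ if $w$ is a power of $p$, and is zero otherwise.

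\begin{proof}[Proof of Theorem~\ref{D}{\rm(b)}]
Let $C$ be the smooth projective curve $y^2=x^5-x$ of genus two over $\ZZ[1/2]$. Let $X=C\times\PP^{d-1}$, in any projective embedding. Over $\QQ$, Theorem~\ref{B} gives $h^0(X_t,\cO)=1$ and $h^1(X_t,\cO)\le4$ for all $t$.

Let $Y$ be the fiber over $\FF_p$. For $t\ge1$, the bundle $\Sym^t(\cO_Y(-1)^{n+1})$ has no nonzero sections. Hence $h^0(Y_t,\cO)=1$ for all $t$. For the same reason, the piece $w=t=p$ of \eqref{cobar} gives the middle inclusion in
\[
\HH^0(C_{\FF_p},\omega_C^{p})\subset\HH^0(Y,\cP^{(p)})\subset\HH^1(Y,\Sym^p\cN^\vee)\subset\HH^1(Y_{p+1},\cO).
\]
Thus $h^1(Y_{p+1},\cO)\ge2p-1>4$. Now apply the universal coefficient theorem. Since $h^0$ does not jump, $\HH^1(X_{p+1},\cO)$ has no $p$-torsion. Since $h^1$ does jump, $\HH^2(X_{p+1},\cO)$ has $p$-torsion.
\end{proof}

In equal characteristic, we locate the first thickening on which Kodaira vanishing fails in degree $d-1$, and then make that index jump in a family. From now on the ground field is $\bar\FF_p$.

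\begin{proposition}\label{threshold}
Let $S$ be a smooth projective surface with a very ample line bundle $H$. Let $Y=S\times\PP^r$, where $r\ge0$, be embedded with $\cO_Y(1)=H\boxtimes\cO(1)$. Let $j\le-r-1$ be such that $\HH^1(S,H^k)=0$ for all $k\le j$, and let $q$ be a power of $p$.
\begin{enumerate}[\quad\rm(a)]
\item If $\HH^0(S,(\Omega^1_S)^{(q')}\otimes H^j)=0$ for all powers $q'\le q$ of $p$, including $q'=1$, then $\HH^{r+1}(Y_{q+1},\cO(j))=0$.
\item If $\HH^0(S,(\Omega^1_S)^{(q)}\otimes H^j)\ne0$, then $\HH^{r+1}(Y_{q+1},\cO(j))\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\le j$. By the K\"unneth formula, $\cB_0^\bullet(k)\simeq\cO_Y(k)$ has no cohomology in degrees at most $r+1$.

The Euler sequence of $\PP^r$ gives an exact sequence, with pullbacks to $Y$ understood,
\begin{equation}\label{product}
0\to\Omega^1_S\to\cP\to\cO_{\PP^r}(-1)^{r+1}\to0.
\end{equation}
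On each fiber of $Y\to S$, it follows that $\cP\cong\cO^2\oplus\cO(-1)^{r+1}$. The bundles $\cB^s_w$, and the kernel, image, and cokernel of $\cB^1_w\to\cB_w^2$, are associated with $\cP$ through polynomial representations of the general linear group. Decomposing these representations into weight spaces shows that, on each fiber, the bundles are sums of line bundles $\cO(l)$ with $l\le0$. Their twists by $\cO_Y(k)$ therefore have no cohomology on $Y$ below degree $r$.

Let $w>0$. Since $\cB_w^0=0$, the complex $\cB^\bullet_w(k)$ has no hypercohomology in degrees at most $r$, and
\[
\HH^{r+1}(\cB_w^\bullet(k))=\ker\big(\HH^r(\cB^1_w(k))\to\HH^r(\cB^2_w(k))\big)=\HH^r\big(\ker(\cB^1_w\to\cB_w^2)(k)\big).
\]
This is zero unless $w$ is a power of $p$. In that case, by \eqref{product} and the K\"unneth formula, it equals
\begin{equation}\label{value}
\HH^0\big(S,(\Omega^1_S)^{(w)}\otimes H^k\big)\otimes\HH^r(\PP^r,\cO(k)).
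\end{equation}

Apply these computations to \eqref{cobar} twisted by $\cO(j)$, so that $k=j-t+w$. We find that $\HH^r(\Sym^t\cN^\vee(j))=0$ for all $t\ge0$. Hence $\HH^r(Y_t,\cO(j))=0$ for all $t\ge1$.

In case (a), the group \eqref{value} vanishes for $w\le q$ and $k\le j$, because $H$ has a nonzero section. So $\HH^{r+1}(\Sym^t\cN^\vee(j))=0$ for $0\le t\le q$, which proves (a).

In case (b), the subcomplex with $w=t=q$ and the vanishing in degree $r$ give inclusions
\[
0\ne\HH^{r+1}(\cB^\bullet_q(j))\subset\HH^{r+1}(\Sym^q\cN^\vee(j))\subset\HH^{r+1}(Y_{q+1},\cO(j)).\qedhere
\]
\end{proof}

The surface we need is obtained from Kodaira's construction \cite{Ko} by an inseparable base change, a device used by Szpiro \cite{Sz}. We include the details.

\begin{lemma}\label{surface}
Let $E$ be an elliptic curve over $\bar\FF_p$. There are a smooth projective curve $B$ with a finite map to $E$, and a smooth projective family of connected curves $f\colon S\to B$, such that
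\[
\Omega^1_S\cong M\oplus f^*\omega_B
\]
for an ample line bundle $M$ on $S$.
\end{lemma}

\begin{proof}
Fix a prime $\ell\ne p$. Let $C$ be a connected \'etale cyclic cover of degree $\ell$ of a genus two curve, and let $\gamma$ generate its group of deck transformations. For a finite map $\phi\colon B_0\to C$ of smooth curves, the graphs $\Gamma_1,\Gamma_2\subset B_0\times C$ of $\phi$ and $\gamma\phi$ are disjoint.

Choose $B_0$ so that the map $B_0\to\Pic^0(C)$ given by $x\mapsto\cO(\phi(x)-\gamma\phi(x))$ lifts through multiplication by $\ell$. Then $\cO(\Gamma_1-\Gamma_2)$ is an $\ell$-th power times a line bundle from $B_0$. After replacing $B_0$ by a cover of degree $\ell$, the latter bundle is also an $\ell$-th power. So $\Gamma_1-\Gamma_2$ is congruent modulo $\ell$ to the divisor of a rational function $h$.

Let $S_0$ be the normalization of $B_0\times C$ in the field obtained by adjoining $h^{1/\ell}$. This tame cyclic cover is totally ramified along the disjoint sections $\Gamma_1,\Gamma_2$, and is \'etale elsewhere. Hence $S_0\to B_0$ is smooth with connected fibers. Numerically, $\omega_{S_0/B_0}$ is the pullback of the effective $\QQ$-divisor
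\[
\Delta=K_C+(1-1/\ell)(\Gamma_1+\Gamma_2),
\]
where $K_C$ is pulled back from $C$.

Since $\Gamma_i^2=-K_C\cdot\Gamma_i$, we have $\Delta\cdot\Gamma_i=K_C\cdot\Gamma_i/\ell>0$. Any other integral curve either dominates $C$, or has the form $B_0\times\{x\}$ and meets $\Gamma_1$. So $\Delta$ is positive on every curve, and $\Delta^2>0$ because $\Delta$ is effective. By Nakai's criterion, $\Delta$ is ample, and hence so is $\omega_{S_0/B_0}$.

Choose a smooth projective curve $B$ with finite maps to $B_0$ and $E$. After composing with a relative Frobenius, we may assume that $B\to B_0$ has zero differential. Put $S=S_0\times_{B_0}B$ and $M=\omega_{S/B}$. Then $M$ is ample, being a finite pullback of $\omega_{S_0/B_0}$. The pullback of one-forms from $S_0$ to $S$ kills the forms coming from $B_0$. It therefore induces a section of $\Omega^1_S\to M$, which gives the splitting.
\end{proof}

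\begin{proof}[Proof of Theorem~\ref{D}{\rm(a)}]
Apply Lemma~\ref{surface} to an ordinary elliptic curve $E$, and let $g\colon S\to E$ be the composite map. Let $\Spec A\subset\Pic^0(E)$ be a nonempty affine open set, with Poincar\'e bundle $\cL$ on $E_A$. Fix $b$ so large that $M^{p^b}\otimes g^*\cL$ is very ample on $S_A$. Embed
\[
X=S_A\times\PP^{d-2}
\]
using this bundle and the Segre map. Over a closed point $L\in\Spec A$, we are in the setting of Proposition~\ref{threshold}, with $r=d-2$ and $H=M^{p^b}\otimes g^*L$.

Let $q=p^e$ and $j=-p^{e-b}$. For $e\gg0$, the hypotheses on $j$ in that proposition hold for all $L$ simultaneously, by Serre duality and Serre vanishing on $S_A$. For a power $q'\le q$ of $p$, we have
\[
(\Omega^1_S)^{(q')}\otimes H^j\ \cong\ \big(M^{q'-q}\otimes g^*L^j\big)\ \oplus\ \big(f^*\omega_B^{q'}\otimes H^j\big).
\]
The second summand has negative degree on the fibers of $f$, so it has no nonzero sections. The first has a nonzero section exactly when $q'=q$ and $g^*L^j$ is trivial. For the fiber $Y$ of $X$ over $L$, Proposition~\ref{threshold} thus gives
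\[
\HH^{d-1}(Y_{q+1},\cO(j))\ne0\quad\Longleftrightarrow\quad g^*L^{p^{e-b}}\cong\cO_S.
\]

The map $g^*\colon\Pic^0(E)\to\Pic(S)$ has finite kernel, so this condition defines a finite set. The set contains all $p^{e-b}$-torsion points of $\Spec A$. Since $E$ is ordinary, any given nonempty open subset of $\Spec A$ contains such a point for all large $e$. On that open subset, $h^{d-1}(Y_{q+1},\cO(j))$ is then not constant. By (F2), for each nonzero $a\in A$ and all large $e$, one of the modules
\[
\HH^i\big(X_{p^e+1},\cO(-p^{e-b})\big)\otimes_AA_a
\]
is not flat.

Finally, pass to $X'$ as in Lemma~\ref{hyperplane}, and fix any integer $j_1$. For large $e$, the displayed module is a direct summand of $\HH^i(X'_t,\cO(j_1))\otimes_AA_a$, where $t=p^e+1+j_1+p^{e-b}$. Hence the modules $\HH^i(X'_t,\cO(j_1))$ are not uniformly generically flat.
\end{proof}

\end{document}
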